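# A short proof of the existence of asymptotic morphisms for the Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Morsella showed that the confined charges of the Schwinger model are described by asymptotic morphisms of the net generated by the derivatives of the time-zero fields. We give a short proof of their theorem, including the two results on which it rests: the local quasi-equivalence of the massive and massless vacua, and the computation of the scaling limit. The main observation is that the two vacua become the same state when a little classical Gaussian noise is added to each. One elementary Fourier estimate controls this noise and also gives the compactness needed for the scaling limit.

## 1. Previous work and what is new

The theorem in question is [CM2, Theorem 3.6], restated as part (C) of the Theorem below. The only previous proof we know of rests on two substantial results.

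1. **Local quasi-equivalence of the massive and massless vacua** [CM2, Theorem A.1]. This case is not covered by the classical theorem of Eckmann and Fröhlich [EF]. The proof verifies the Araki–Yamagami criterion [AY], using a fractional Moser–Trudinger inequality, Bessel kernels, and two trace-class estimates by Fourier series. Bahns, Fredenhagen and Rejzner [BFR] independently obtained a more general result, also from [AY]. The later modular treatment [CM3] relies on [AY] and [CM2]. The general criterion was recently revisited in [CCS].

2. **Identification of the scaling limit** [CM2, Theorem 3.3]. This adapts the argument of Buchholz and Verch [BV2]. It uses nuclearity of the massless net, deduced from its chiral decomposition, the trace-class property of the U(1) current, and a theorem of Buchholz, D'Antoni and Longo [BDL].

**What is new** is a proof of the whole chain that uses no quasi-equivalence criterion, nuclearity, conformal field theory or special functions.

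- For the first result, we write one Gaussian state as a mixture of coherent shifts of either vacuum. It is then faithful and normal on both local algebras, so these are isomorphic. The same argument gives norm convergence of the vacua, with a rate.
- For the second, we place all masses on one Fock space. There the scaling limit becomes a strong operator limit, so it is automatically multiplicative.

We use no result of [CM2] or [BV2]. Apart from textbook material, we quote only the model-independent facts in Section 2.2, which are needed to state the theorem.

Several ideas are borrowed. Combining local normality with phase-space compactness [HS] is the strategy of [BV2]. Gaussian mixtures of coherent states are familiar from quantum optics [G]. Estimating local operators by multiple commutators is a standard phase-space technique; compare [BP, Bo].

## 2. Setting and statement

### 2.1 All masses on one Fock space

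Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R,dp)$, with vacuum $\Omega$ and vacuum state $\omega$. Put $\Phi(\xi)=a(\xi)+a^*(\xi)$ and $W(\xi)=e^{i\Phi(\xi)}$. Then $W$ is strongly continuous, $\omega(W(\xi))=e^{-\|\xi\|^2/2}$, and
$$W(\xi)^*W(\eta)W(\xi)=e^{2i\operatorname{Im}\langle\xi,\eta\rangle}W(\eta).\tag{1}$$
By the Riesz theorem, every bounded real-linear functional $\ell:L\to\mathbb R$ on a real subspace $L\subset L^2(\mathbb R)$ can be written as
$$\ell=2\operatorname{Im}\langle\xi_\ell,\cdot\,\rangle,\qquad \|\xi_\ell\|=\tfrac12\|\ell\|.\tag{2}$$

The letters $I,J$ denote bounded open intervals. We write $\mathcal D(I)=C_c^\infty(I,\mathbb C)$ and $\mathcal D_0(I)=\{f\in\mathcal D(I):\int f=0\}$. For $\mu\ge0$ let $\varepsilon_\mu(p)=\sqrt{p^2+\mu^2}$. Using the unitary Fourier transform, set
$$K_\mu f=\tfrac1{\sqrt2}\Big(\varepsilon_\mu^{-1/2}\,\widehat{\operatorname{Re}f}+i\varepsilon_\mu^{1/2}\,\widehat{\operatorname{Im}f}\Big),\qquad \|f\|_\mu=\|K_\mu f\|,\qquad W_\mu(f)=W(K_\mu f).$$
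For $\mu=0$ we require $\int\operatorname{Re}f=0$. The Weyl relations do not depend on $\mu$, because $2\operatorname{Im}\langle K_\mu f,K_\mu g\rangle=\operatorname{Im}\int\bar fg$.

If $f\in\mathcal D(I)$ and $\int\operatorname{Re}f=0$, then $f=F'+iG$ with real $F,G\in\mathcal D(I)$, and
$$K_\mu f=\tfrac i{\sqrt2}\big(p\,\varepsilon_\mu^{-1/2}\hat F+\varepsilon_\mu^{1/2}\hat G\big),\qquad
\|f\|_\mu^2=\frac12\int\Big(\frac{p^2}{\varepsilon_\mu}|\hat F|^2+\varepsilon_\mu|\hat G|^2\Big)dp.\tag{3}$$
Translations by $x=(t,\mathbf x)$ are implemented by $U_\mu(x)=\Gamma(e^{i(t\varepsilon_\mu-\mathbf xp)})$, with Hamiltonian $H_\mu=d\Gamma(\varepsilon_\mu)$. By dominated convergence, for $f$ as in (3),
$$W_\mu(f)\to W_0(f),\qquad U_\mu(x)\to U_0(x)\qquad\text{strongly as }\mu\to0.\tag{4}$$

Let $O_I$ be the double cone based on $I$ at time zero, and put
$$M_\mu(I)=\{W_\mu(f):f\in\mathcal D_0(I)\}'',\qquad \mathcal C_\mu(O_I+x)=U_\mu(x)M_\mu(I)U_\mu(x)^*.$$
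The Klein–Gordon evolution has finite propagation speed and preserves the condition $\int f=0$. Hence $\mathcal C_\mu$ is a local net on the *upright* double cones $O_I+x$. Every such cone lies in some $O_J$. We use the same symbol for a net and its quasi-local C\*-algebra.

Fix $m>0$. The observables of the Schwinger model form the free-field net $\mathcal A$, with $\mathcal A(O_I)=\{W_m(f):f\in\mathcal D(I)\}''$. The theorem concerns the subnet $\mathcal C=\mathcal C_m$.

We use the Reeh–Schlieder property: *$\Omega$ is cyclic and separating for every $M_\mu(I)$, $\mu\ge0$.* To recall the argument, let $\zeta\perp K_\mu\mathcal D_0(I)$ and let $f\in\mathcal D_0(I)$ be real and nonzero. The function $x\mapsto\langle\zeta,U_\mu(x)K_\mu f\rangle$ vanishes near $0$ and extends holomorphically to the forward tube, so it vanishes everywhere. At $t=0$ this gives $\bar\zeta K_\mu f=0$, whence $\zeta=0$ because $\hat f$ is entire. So $K_\mu\mathcal D_0(I)$ has dense complex span, which gives cyclicity. Locality then gives the separating property.

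Finally, define the dilations
$$(\delta_\lambda f)(\mathbf x)=\lambda^{-1}\operatorname{Re}f(\mathbf x/\lambda)+i\operatorname{Im}f(\mathbf x/\lambda).$$
Let $D_\lambda$ be the second quantization of the unitary $\xi\mapsto\lambda^{1/2}\xi(\lambda\,\cdot)$. Since $\varepsilon_{\lambda m}(\lambda p)=\lambda\varepsilon_m(p)$,
$$D_\lambda^*W_m(\delta_\lambda f)D_\lambda=W_{\lambda m}(f),\qquad D_\lambda^*U_m(\lambda x)D_\lambda=U_{\lambda m}(x),\qquad D_\lambda\Omega=\Omega.\tag{5}$$
For a family of operators $X=(X_\lambda)_{\lambda>0}$ we write
$$X^\flat_\lambda=D_\lambda^*X_\lambda D_\lambda .$$

### 2.2 Scaling limits and asymptotic morphisms

We recall the framework of [BV1, CM1]. Let $\mathcal N$ be $\mathcal A$ or $\mathcal C$. Consider bounded families $X$ with $X_\lambda\in\mathcal N(\lambda O)$, equipped with the supremum norm and the action $(\alpha_xX)_\lambda=U_m(\lambda x)X_\lambda U_m(\lambda x)^*$. Those for which $x\mapsto\alpha_xX$ is norm continuous form the *scaling algebra* $\underline{\mathcal N}(O)$. For any of these bounded families and any $h\in C_c(\mathbb R^2)$, the family
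$$(\alpha_hX)_\lambda=\int h(x)(\alpha_xX)_\lambda\,dx$$
lies in $\underline{\mathcal N}(\hat O)$ whenever $\hat O\supset O+\operatorname{supp}h$.

Fix a *scaling limit state* $X\mapsto\lim_\kappa\omega(X_{\lambda_\kappa})$ on $\underline{\mathcal A}$, where $\lambda_\kappa\to0$ is a net. Let $(\pi,\Omega_\iota)$ be its GNS representation, and put $\mathcal N_\iota(O)=\pi(\underline{\mathcal N}(O))''$.

A bounded family with $X_\lambda\in\mathcal N(\lambda O)$ belongs to $\underline{\mathcal N}^\bullet(O)$ if, for every $\hat O\supset\bar O$,
$$\inf_{Y\in\underline{\mathcal N}(\hat O)}\ \limsup_\kappa\|(X-Y)_{\lambda_\kappa}\Omega\|=0,$$
and the same holds for $X^*$. Two general facts belong to this framework [CM1, Section 4].

- The representation $\pi$ extends to a \*-homomorphism $\pi^\bullet:\underline{\mathcal A}^\bullet\to\mathcal A_\iota$ of C\*-algebras. On local elements, with $h$ running through a delta sequence,
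$$\pi^\bullet(X)=\operatorname*{s-lim}_{h\to\delta}\pi(\alpha_hX).\tag{6}$$
In particular $\pi^\bullet$ maps $\underline{\mathcal C}^\bullet$ into $\mathcal C_\iota$.
- The vector $\Omega_\iota$ is separating for each $\mathcal A_\iota(O)$, by the Reeh–Schlieder property of wedges. We may therefore identify $\mathcal C_\iota$ with its restriction to $\mathcal K=\overline{\pi(\underline{\mathcal C})\Omega_\iota}$, which is the scaling limit net of $\mathcal C$.

For a family of maps $\rho_\lambda:\mathcal C\to\mathcal C$ put $\rho^\bullet(A)=(\rho_\lambda(A))_\lambda$. The family is a *tame asymptotic morphism* if:

- it is asymptotically linear, multiplicative and \*-preserving on $\Omega$ (automatic here, since our maps are automorphisms);
- $\rho^\bullet$ is a norm continuous map $\mathcal C\to\underline{\mathcal C}^\bullet$;
- $\pi^\bullet\rho^\bullet$ maps $\bigcup_O\mathcal C(O)$ into $\bigcup_O\mathcal C_\iota(O)$.

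It is an *asymptotic isomorphism* if, in addition, $\rho^\bullet$ is injective and $\pi^\bullet$ has a continuous section $s:\mathcal C_\iota\to\underline{\mathcal C}^\bullet$ with $s(\bigcup_O\mathcal C_\iota(O))=\rho^\bullet(\bigcup_O\mathcal C(O))$.

The confined sector of charge $q\in\mathbb R$ is defined as follows. Fix $a>0$. Take real test functions $u_n$ that vanish on $(-\infty,-a]$, are independent of $n$ on $(-a,a)$, and equal $q$ on $[a,na]$. Put $w_{n,\lambda}=W_m(\delta_\lambda(iu_n))$. Then $w_n\in\underline{\mathcal A}^\bullet$, as we check again below, and the sector is given by
$$\rho_{q,\iota}(T)=\lim_n\pi^\bullet(w_n)^*\,T\,\pi^\bullet(w_n),\qquad T\in\mathcal A_\iota .$$

### 2.3 The theorem

**Theorem.** *Let $m>0$ and $q\in\mathbb R$, and fix any scaling limit state.*

**(A)** *For each $\mu>0$ there is an isomorphism $\theta_\mu:\mathcal C_0\to\mathcal C_\mu$ that maps each $M_0(I)$ onto $M_\mu(I)$, with $\theta_\mu(W_0(f))=W_\mu(f)$ for $f\in\mathcal D_0(I)$. As $\mu\to0$,*
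$$\big\|(\omega\circ\theta_\mu-\omega)|_{M_0(I)}\big\|=O\big(\mu\sqrt{\log(1/\mu)}\big).$$

**(B)** *There is a unitary $V:\mathcal K\to\mathcal F$ with $V\Omega_\iota=\Omega$ and*
$$V\pi(X)V^*=\operatorname*{s-lim}_\kappa X^\flat_{\lambda_\kappa},\qquad X\in\underline{\mathcal C}.$$
*It intertwines the translations, and $V\mathcal C_\iota(O)V^*=\mathcal C_0(O)$ for every upright $O$.*

**(C)** *The automorphisms $\phi_\lambda=\operatorname{Ad}D_\lambda\circ\theta_{\lambda m}\circ\theta_m^{-1}$ form an asymptotic isomorphism of $\mathcal C$. The norm limits*
$$\rho_\lambda(A)=\lim_n w_{n,\lambda}^*\,\phi_\lambda(A)\,w_{n,\lambda}$$
*exist and form a tame asymptotic morphism of $\mathcal C$. For all $A\in\mathcal C$,*
$$\pi^\bullet\rho^\bullet(A)=\rho_{q,\iota}\big(\pi^\bullet\phi^\bullet(A)\big)=\rho_{q,\iota}\big(V^*\theta_m^{-1}(A)V\big).\tag{7}$$

By (5), $\phi_\lambda$ is the unique locally normal automorphism with $\phi_\lambda(W_m(f))=W_m(\delta_\lambda f)$, so it is the map used in [CM2]. That paper suppresses $\theta_m$ by identifying the two algebras. The displayed definition of $\rho_\lambda$ in its Theorem 3.6 has the adjoint on the other Weyl operator, which amounts to replacing $u_n$ by $-u_n$. We use the order that matches its definition of $\rho_{q,\iota}$.

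## 3. One estimate

**Lemma 1.** *Fix $I$ and $R>0$. There is a constant $C$ such that, for $0\le\mu\le R$ and $f=F'+iG$ with real $F,G\in\mathcal D(I)$,*
$$|\hat F(p)|^2+|\hat G(p)|^2\le\frac{C\,\|f\|_\mu^2}{1+|p|},\qquad p\in\mathbb R.\tag{8}$$
*The functions $K_\mu f$ with $0\le\mu\le R$ and $\|f\|_\mu\le1$ are uniformly bounded, and equicontinuous on compact sets.*

*Proof.* Let $v$ be $F$ or $G$, and put $r=\pi/(2|I|)$. Since $|\hat v|^2\le\frac{|I|}{2\pi}\|v\|_{L^2}^2$, the interval $[-r,r]$ carries at most half of $\int|\hat v|^2$. Therefore
$$\int(1+|k|)|\hat v(k)|^2dk\le2\int_{|k|\ge r}(1+|k|)|\hat v(k)|^2dk\le C\|f\|_\mu^2.\tag{9}$$
The last step uses (3) and the bounds $\varepsilon_\mu\ge k^2/\varepsilon_\mu\ge k^2/\varepsilon_R\ge c(1+|k|)$ for $|k|\ge r$.

Choose a test function $\chi$ equal to $1$ on $I$, so that $\hat v=(2\pi)^{-1/2}\hat\chi*\hat v$. Since $1+|p|\le(1+|p-k|)(1+|k|)$, the Cauchy–Schwarz inequality gives
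$$(1+|p|)|\hat v(p)|^2\le\frac1{2\pi}\int(1+|k|)|\hat\chi|^2dk\int(1+|k|)|\hat v|^2dk .$$
This proves (8). Uniform boundedness of $K_\mu f$ follows from (3) and (8).

By (9), $F$ and $G$ are bounded in $L^2(I)$, so $\hat F$ and $\hat G$ are uniformly Lipschitz. The multipliers $p\,\varepsilon_\mu^{-1/2}$ and $\varepsilon_\mu^{1/2}$ in (3) are jointly continuous in $(\mu,p)$, with value $0$ at $(0,0)$. This gives equicontinuity. ∎

## 4. Gaussian noise and the proof of (A)

**Lemma 2.** *Let $L\subset L^2(\mathbb R)$ be a real subspace such that $\Omega$ is separating for $M=\{W(\eta):\eta\in L\}''$. Let $Q\ge0$ be a quadratic form on $L$ with $\sum_jQ(\eta_j)\le\tau<\infty$ for every family in $L$ that is orthonormal for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Then $M$ has a faithful normal state $\psi$ with*
$$\psi(W(\eta))=e^{-(\|\eta\|^2+Q(\eta))/2},\qquad\|\psi-\omega|_M\|\le\sqrt\tau.$$

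*Proof.* The form $Q$ is given by a positive operator of trace at most $\tau$ on the real Hilbert space $\bar L$. Diagonalizing it gives $Q=\sum_j\ell_j^2$, with real functionals satisfying $\sum_j\|\ell_j\|^2\le\tau$.

Let $g_j$ be independent standard Gaussian variables. By (2), the series $\xi=\sum_jg_j\xi_{\ell_j}$ converges in mean square, and $\mathbb E\|\xi\|^2\le\tau/4$. Define
$$\psi(A)=\mathbb E\,\langle W(\xi)\Omega,\,A\,W(\xi)\Omega\rangle .$$

This state is given by a density matrix, so it is normal. By (1), conjugation by $W(\xi)$ is an automorphism of $M$. As $\Omega$ is separating, the integrand is strictly positive for every nonzero positive $A\in M$. So $\psi$ is faithful.

The variable $2\operatorname{Im}\langle\xi,\eta\rangle=\sum_jg_j\ell_j(\eta)$ is a centred Gaussian of variance $Q(\eta)$. Hence (1) gives the formula for $\psi(W(\eta))$.

Finally, $\|W(\xi)\Omega-\Omega\|^2=2-2e^{-\|\xi\|^2/2}\le\|\xi\|^2$. Thus $\|\psi-\omega|_M\|\le2\,\mathbb E\|\xi\|\le\sqrt\tau$. ∎

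**Proof of (A).** In (3), a positive mass decreases the weight of $F$ and increases the weight of $G$. Take the larger weight in each place:
$$N(f)=\frac12\int\big(|p|\,|\hat F|^2+\varepsilon_\mu|\hat G|^2\big)dp .$$
Then $N=\|\cdot\|_0^2+Q_0=\|\cdot\|_\mu^2+Q_\mu$, with the nonnegative forms
$$Q_0(f)=\frac12\int(\varepsilon_\mu-|p|)\,|\hat G|^2dp,\qquad Q_\mu(f)=\frac12\int\frac{|p|}{\varepsilon_\mu}(\varepsilon_\mu-|p|)\,|\hat F|^2dp .$$

Let $\nu\in\{0,\mu\}$, and let $f_j=F_j'+iG_j\in\mathcal D_0(I)$ be orthonormal for $\|\cdot\|_\nu$. Apply Bessel's inequality to the real and imaginary parts of the functionals $f\mapsto\hat F(p)$ and $f\mapsto\hat G(p)$. By (8), both $\sum_j|\hat F_j(p)|^2$ and $\sum_j|\hat G_j(p)|^2$ are at most $2C/(1+|p|)$. Since $\varepsilon_\mu-|p|\le\min(\mu,\mu^2/|p|)$,
$$\sum_jQ_\nu(f_j)\le C\int\frac{\varepsilon_\mu-|p|}{1+|p|}\,dp\le2C\mu^2\big(1+\log(1+1/\mu)\big)=:\tau.\tag{10}$$

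Lemma 2, applied to $L=K_\nu\mathcal D_0(I)$, gives faithful normal states $\psi_0$ on $M_0(I)$ and $\psi_\mu$ on $M_\mu(I)$ with
$$\psi_0(W_0(f))=e^{-N(f)/2}=\psi_\mu(W_\mu(f)).$$
Their GNS representations are faithful and normal. On the Weyl operators, both are the GNS representation of the same state. Thus $M_0(I)$ and $M_\mu(I)$ are isomorphic to the same von Neumann algebra. This gives $\theta_\mu$ on $M_0(I)$, with $\psi_\mu\circ\theta_\mu=\psi_0$. Consequently, on $M_0(I)$,
$$\|\omega\circ\theta_\mu-\omega\|\le\|\omega-\psi_\mu\|+\|\psi_0-\omega\|\le2\sqrt\tau .$$

The isomorphisms for different intervals are normal and agree on common generators. They are therefore compatible, and extend to the quasi-local algebras. ∎

## 5. Compactness and the limit of zero mass

Let $P_E$ be the spectral projection of $H_0$ for $[0,E]$.

**Lemma 3.** *For all $I$ and $E$, the set*
$$\{P_EA\Omega:\ A\in M_\mu(I),\ \|A\|\le1,\ 0\le\mu\le m\}$$
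*is relatively compact in $\mathcal F$.*

*Proof.* By Kaplansky's density theorem it suffices to treat finite sums $A=\sum_kc_kW(\eta_k)$ with $\|A\|\le1$ and $\eta_k\in L=K_\mu\mathcal D_0(I)$. For bounded real-linear functionals $\ell_j:L\to\mathbb C$, put
$$T(\ell_1,\dots,\ell_n)=\sum_kc_k\,e^{-\|\eta_k\|^2/2}\,\ell_1(\eta_k)\cdots\ell_n(\eta_k).$$

Suppose first that the $\ell_j$ are real-valued. Differentiating (1) gives $[W(\eta),\Phi(\xi_\ell)]=\ell(\eta)W(\eta)$. Hence
$$T(\ell_1,\dots,\ell_n)=\big\langle\Omega,[\cdots[A,\Phi(\xi_{\ell_1})],\dots,\Phi(\xi_{\ell_n})]\,\Omega\big\rangle .$$
This expands into $2^n$ terms of the form $\pm\langle\Phi\cdots\Phi\,\Omega,\,A\,\Phi\cdots\Phi\,\Omega\rangle$. By (2) and the usual bound
$$\|\Phi(\xi_1)\cdots\Phi(\xi_k)\Omega\|\le2^k\sqrt{k!}\,\|\xi_1\|\cdots\|\xi_k\|,$$
each term has modulus at most $\sqrt{n!}\prod_j\|\ell_j\|$. Splitting complex-valued functionals into real and imaginary parts, we obtain in general
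$$|T(\ell_1,\dots,\ell_n)|\le4^n\sqrt{n!}\,\|\ell_1\|\cdots\|\ell_n\|.\tag{11}$$

The $n$-particle wave function of $A\Omega$ is
$$\Psi_n(p_1,\dots,p_n)=\frac{i^n}{\sqrt{n!}}\,T(\mathrm{ev}_{p_1},\dots,\mathrm{ev}_{p_n}),\qquad\mathrm{ev}_p(\eta)=\eta(p).$$
By Lemma 1, $\|\mathrm{ev}_p\|\le C$, and $\|\mathrm{ev}_p-\mathrm{ev}_{p'}\|\to0$ as $|p-p'|\to0$ in $[-E,E]$, both uniformly in $\mu$. So (11) shows that the functions $\Psi_n$ are bounded by $(4C)^n$ and equicontinuous on the compact set $S_n=\{\sum_j|p_j|\le E\}$.

The projection $P_E$ restricts $\Psi_n$ to $S_n$. For each $n$, these restrictions form a relatively compact set by the Arzelà–Ascoli theorem. Since $S_n$ has volume $(2E)^n/n!$, their squared norms are at most $(32C^2E)^n/n!$. This is summable, so the tails in $n$ are uniformly small. ∎

**Lemma 4.**

(a) *As $\mu\to0$, $\theta_\mu(B)-B\to0$ weakly, uniformly for $B$ in the unit ball of $M_0(I)$.*

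(b) *For fixed $B\in M_0(I)$, $\theta_\mu(B)\to B$ strongly.*

(c) *Let $\mu_j\to0$ be a net and let $A_j\in M_{\mu_j}(I)$ be uniformly bounded. If $A_j\Omega$ converges in norm, then $A_j$ converges strongly to an element of $M_0(I)$.*

*Proof.* (a) For $f,g\in\mathcal D_0(I)$,
$$\langle W_\mu(f)\Omega,\theta_\mu(B)W_\mu(g)\Omega\rangle=\omega\circ\theta_\mu\big(W_0(f)^*BW_0(g)\big).$$
By (4) we may replace $W_\mu$ by $W_0$ on the left. By (A) we may omit $\theta_\mu$ on the right. Both errors are $o(1)\|B\|$, and the vectors $W_0(f)\Omega$ are total.

(b) Apply (a) to $B$ and to $B^*B$.

(c) Take $J$ disjoint from $I$ and $f\in\mathcal D_0(J)$. By (4) and locality,
$$A_jW_0(f)\Omega=W_{\mu_j}(f)A_j\Omega+o(1),$$
which converges. These vectors $W_0(f)\Omega$ are total, so $A_j$ converges strongly. By (a), its limit is also the weak limit of $\theta_{\mu_j}^{-1}(A_j)\in M_0(I)$. ∎

## 6. Proof of (B) and (C)

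**Step 1. Elements of the scaling algebra have strong limits.** Let $X\in\underline{\mathcal C}(O_I)$. By (5), $X_\lambda^\flat\in M_{\lambda m}(I)$ and
$$(\alpha_xX)^\flat_\lambda=U_{\lambda m}(x)X^\flat_\lambda U_{\lambda m}(x)^*.\tag{12}$$
The operator $H_\mu$ commutes with $H_0$ and dominates it. Hence, for $b>0$,
$$\Big\|(1-P_E)\,\frac1b\int_0^be^{itH_\mu}dt\Big\|\le\frac2{bE}.$$
Comparing $X_\lambda^\flat\Omega$ with its time average gives
$$\|(1-P_E)X^\flat_\lambda\Omega\|\le\sup_{0\le t\le b}\|\alpha_{(t,0)}X-X\|+\frac{2\|X\|}{bE}.$$
The right side does not depend on $\lambda$. It becomes arbitrarily small if we choose $b$ small and then $E$ large. By Lemma 3, the set $\{X_\lambda^\flat\Omega:\lambda\le1\}$ is relatively compact.

Fix a universal subnet of $(\lambda_\kappa)$. Along it $X^\flat_\lambda\Omega$ converges in norm. By Lemma 4(c), $X^\flat_\lambda$ converges strongly to some $\Lambda(X)\in M_0(I)$. Bounded strong limits respect products, and the argument applies to $X^*$ as well. So $\Lambda$ extends to a representation of $\underline{\mathcal C}$ on $\mathcal F$, and $\omega\circ\Lambda$ is the given scaling limit state.

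**Step 2. Convergent families belong to $\underline{\mathcal N}^\bullet$.** Let $X$ be a bounded family with $X_\lambda\in\mathcal N(\lambda O_I)$. Suppose that $X_\lambda^\flat\to B$ and $X_\lambda^{\flat*}\to B^*$ strongly as $\lambda\to0$. Put $B_h=\int h(x)U_0(x)BU_0(x)^*dx$. By (4), (12) and dominated convergence,
$$(\alpha_hX)^\flat_\lambda\to B_h\quad\text{strongly as }\lambda\to0.\tag{13}$$
Consequently
$$\lim_{\lambda\to0}\|(X-\alpha_hX)_\lambda\Omega\|=\|(B-B_h)\Omega\|.$$
This tends to $0$ as $h\to\delta$, since then $B_h\to B$ strongly. The same holds for $X^*$, so $X\in\underline{\mathcal N}^\bullet(O_I)$.

We apply this twice.

- Since $w_{n,\lambda}^\flat=W_{\lambda m}(iu_n)$, (4) gives $w_n\in\underline{\mathcal A}^\bullet$.
- For $B\in M_0(I)$, the family $X=\phi^\bullet\theta_m(B)$ has $X_\lambda^\flat=\theta_{\lambda m}(B)$. By Lemma 4(b) and (13),
$$X\in\underline{\mathcal C}^\bullet(O_I),\qquad\Lambda(\alpha_hX)=B_h.\tag{14}$$

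**Step 3. Proof of (B).** By (14), every $B\in M_0(I)$ is a strong limit of elements of $\Lambda(\underline{\mathcal C})$. So $\Omega$ is cyclic for $\Lambda$. Uniqueness of the GNS representation gives a unitary $V:\mathcal K\to\mathcal F$ with $V\Omega_\iota=\Omega$ and $V\pi(\cdot)V^*=\Lambda$. By (4) and (12) it intertwines the translations. By (6) and (14),
$$\pi^\bullet\phi^\bullet\theta_m(B)=V^*BV,\qquad B\in M_0(I).\tag{15}$$

Applied to $\Omega_\iota$, this equation determines $V^*$ without reference to the subnet. Hence all universal subnets give the same $\Lambda$, and the limit in (B) exists along the original net.

Step 1 gives $V\mathcal C_\iota(O_I)V^*\subset M_0(I)$. Conversely, each generator $B=W_0(f)$ of $M_0(I)$ lies in some $M_0(J)$ with $\bar J\subset I$. Then $\alpha_hX$ in (14) belongs to $\underline{\mathcal C}(O_I)$ once $\operatorname{supp}h$ is small, so $B\in V\mathcal C_\iota(O_I)V^*$. Translation covariance extends the equality to all upright double cones.

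**Step 4. The asymptotic isomorphism.** Each $\phi_\lambda$ is an automorphism, so $\phi^\bullet$ is an isometric \*-homomorphism. By (14) it takes values in $\underline{\mathcal C}^\bullet$. By (15), (A) and (B),
$$\Pi:=\pi^\bullet\phi^\bullet=\operatorname{Ad}V^*\circ\theta_m^{-1}$$
is an isomorphism $\mathcal C\to\mathcal C_\iota$ that maps each $\mathcal C(O_I)$ onto $\mathcal C_\iota(O_I)$. Thus $(\phi_\lambda)$ is an asymptotic isomorphism, with section $s=\phi^\bullet\circ\Pi^{-1}$.

**Step 5. The charges.** On each $I$, the functions $u_n$ eventually coincide with their pointwise limit $u$. For such $n$, (1) shows that $A\mapsto W_m(iu_n)^*AW_m(iu_n)$ is an automorphism $\gamma$ of $M_m(I)$ with
$$\gamma(W_m(f))=e^{-i\int u\operatorname{Re}f}\,W_m(f).$$
By normality it is independent of $n$ and compatible with enlarging $I$. So it extends to an automorphism $\gamma$ of $\mathcal C$.

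The dilations preserve $\operatorname{Im}\int\bar fg$. Hence, for the same $n$ and all $\lambda>0$,
$$w_{n,\lambda}^*\,\phi_\lambda(A)\,w_{n,\lambda}=\phi_\lambda(\gamma(A))\tag{16}$$
holds for the generators $A=W_m(f)$ of $M_m(I)$. By normality it holds for all $A\in M_m(I)$.

By norm density, the limit defining $\rho_\lambda$ therefore exists on all of $\mathcal C$, and $\rho_\lambda=\phi_\lambda\circ\gamma$. Since $\gamma$ preserves each $M_m(I)$, Step 4 shows that $(\rho_\lambda)$ is a tame asymptotic morphism.

Finally, apply $\pi^\bullet$ to (16) and let $n\to\infty$. This gives $\rho_{q,\iota}(\Pi(A))=\pi^\bullet\rho^\bullet(A)$ for local $A$, and by continuity for all $A\in\mathcal C$. This is (7). ∎

## 7. Remarks

1. In [CM2] the massless net acts on the nonseparable GNS space of a nonregular vacuum. Its restriction to the cyclic subspace of the vacuum is our $\mathcal C_0$, by GNS uniqueness. The restriction is faithful on the algebra of $I$, because Weyl operators supported outside $I$ generate the whole space from that subspace. So the two settings agree.

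2. The proof of (A) never uses $\int\operatorname{Im}f=0$. It therefore applies to the larger time-zero algebras defined by $\int\operatorname{Re}f=0$ alone, a case left undecided in [CM2, Section 3]; compare [BFR].

3. The noise argument is specific to one space dimension. The analogue of the integral in (10) diverges in higher dimensions.

## References

[AY] H. Araki, S. Yamagami, *On quasi-equivalence of quasifree states of the canonical commutation relations*, Publ. RIMS 18 (1982).

[BDL] D. Buchholz, C. D'Antoni, R. Longo, *Nuclearity and thermal states in conformal field theory*, Commun. Math. Phys. 270 (2007).

[BFR] D. Bahns, K. Fredenhagen, K. Rejzner, *Local nets of von Neumann algebras in the Sine-Gordon model*, Commun. Math. Phys. 383 (2021); arXiv:1712.02844.

[Bo] H. Bostelmann, *Phase space properties and the short distance structure in quantum field theory*, J. Math. Phys. 46 (2005).

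[BP] D. Buchholz, M. Porrmann, *How small is the phase space in quantum field theory?*, Ann. Inst. H. Poincaré Phys. Théor. 52 (1990), 237–257.

[BV1] D. Buchholz, R. Verch, *Scaling algebras and renormalization group in algebraic quantum field theory*, Rev. Math. Phys. 7 (1995); arXiv:hep-th/9501063.

[BV2] D. Buchholz, R. Verch, *Scaling algebras and renormalization group in algebraic quantum field theory. II. Instructive examples*, Rev. Math. Phys. 10 (1998); arXiv:hep-th/9708095.

[CCS] J. Caminiti, F. Capeccia, J. Sorce, *Excitability in quantum field theory*, arXiv:2604.19861.

[CM1] R. Conti, G. Morsella, *Asymptotic morphisms and superselection theory in the scaling limit*, arXiv:1205.6380.

[CM2] R. Conti, G. Morsella, *Asymptotic morphisms and superselection theory in the scaling limit II: analysis of some models*, arXiv:1901.07292.

[CM3] R. Conti, G. Morsella, *Quasi-free isomorphisms of second quantization algebras and modular theory*, arXiv:2305.07606.

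[EF] J.-P. Eckmann, J. Fröhlich, *Unitary equivalence of local algebras in the quasifree representation*, Ann. Inst. H. Poincaré A 20 (1974), 201–209.

[G] R. J. Glauber, *Coherent and incoherent states of the radiation field*, Phys. Rev. 131 (1963).

[HS] R. Haag, J. A. Swieca, *When does a quantum field theory describe particles?*, Commun. Math. Phys. 1 (1965), 308–320.
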